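\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,microtype,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\MeanSE}{MeanSE}
\DeclareMathOperator{\MaxSE}{MaxSE}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Clip}{Clip}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Sharp Constants for Differentially Private Continual Counting\\ and Tight Bounds in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
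\maketitle

\begin{abstract}
Harrison and Leeman determined the error of private continual counting up to constant factors. We determine the leading constant of the squared error over all mechanisms. For fixed $\eps\in(0,1]$ and $n^{-o(1)}\le\delta\le1/2$, the optimum is $(1+o(1))\sigma_*^2\log^2(n)/\pi^2$, where $\sigma_*$ is the exactly calibrated Gaussian noise scale. Thus the Gaussian square-root mechanism is asymptotically optimal, constant included. The result extends to vanishing $\eps$, to growing $\eps$ and to larger $\delta$, where the noise scale may have to be randomized. The condition $\delta\ge n^{-o(1)}$ is necessary: for every polynomially small $\delta$, non-Gaussian noise does strictly better. We also obtain tight bounds on the $\ell_\infty$ and squared errors of continually releasing any polynomial-size linear workload. In particular, the optimal $\ell_\infty$ error of $d$-dimensional orthogonal range counting on a grid is $\Theta(\log^{d+1/2}n)$ for fixed $(\eps,\delta)$ and $\Theta(\log^{d+1}n)$ under pure privacy.
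\end{abstract}

\section{Introduction}
In \emph{continual counting} \cite{DNPR10,CSS11}, a mechanism $M$ reads a stream $x\in\{0,1\}^n$ and reports its running totals subject to differential privacy (DP) \cite{DMNS06}. The totals form the vector $A_nx$, where $A_n$ has ones on and below the diagonal and zeros above it. With $z=M(x)-A_nx$, the usual measures of error are
\[
\alpha_\infty(M)=\max_x\E\|z\|_\infty,\quad
\MeanSE(M)=\max_x\frac{\E\|z\|_2^2}{n},\quad
\MaxSE(M)=\max_{x,t}\E z_t^2 .
\]
Throughout, we describe the privacy parameters by
\[
\eta=\max\{\eps,\delta\},\quad \bar\eta=\min\{\eta,1\},\quad L=\log(n\bar\eta),\quad D=\log(\bar\eta/\delta),\quad U=1+\eps+\min\{L,D\},
\]
with $D=\infty$ when $\delta=0$.

The orders of magnitude were settled recently. Bairaktari, Dahl and Larsen \cite{BDL26} proved tight bounds on $\alpha_\infty$ for small fixed $\delta$ and for $\delta=0$. Harrison and Leeman \cite{HL26} treated all $\eps\le1$ and $\delta\le1/4$. They showed that, for large $L$, the optimal $\alpha_\infty$ is $\Theta(L^{3/2}\sqrt U/\eta)$ and the optimal squared errors are $\Theta(L^2U/\eta^2)$.

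Much of the work on this problem concerns constant factors. The square-root factorization with Gaussian noise \cite{FHU23,HUU23} has squared error $(1+o(1))\log^2(n)/\pi^2$ times the variance used for a single count. The best factorizations are now known through their second-order term \cite{HKUU26}. These results identify the best \emph{Gaussian matrix mechanism}, while the lower bounds for arbitrary mechanisms \cite{HUU23,HL26} lose a constant factor. For a single count, other noise distributions do beat the Gaussian, so the gap could have been real. Under pure DP, the best constants we know of are due to Arkhipov and Kalinin \cite{AK26}.

The higher-dimensional version of the problem is orthogonal range counting on $[n]^d$ \cite{CSS11,MN12}. For fixed $\eps$ and small fixed $\delta$, factorization norms \cite{MNT20,ENU20} give the order of its squared error, but they do not determine $\alpha_\infty$. Under pure DP, the standard product of Laplace trees has squared error of order $\log^{3d}n$.

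\subsection{Our contributions}
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Set
\[
\delta_G(\eps,\sigma)=\Phi\Big(\frac1{2\sigma}-\eps\sigma\Big)-e^\eps\Phi\Big(-\frac1{2\sigma}-\eps\sigma\Big),\qquad \delta_G(\eps,0)=1 .
\]
Adding Gaussian noise of standard deviation $\sigma$ to a query of $\ell_2$-sensitivity $1$ is $(\eps,\delta)$-DP exactly when $\delta_G(\eps,\sigma)\le\delta$ \cite[Theorem 8]{BW18}. Let $\sigma_*(\eps,\delta)$ be the least such $\sigma$. Allowing the scale to be random leads to
\[
v(\eps,\delta)=\inf\big\{\E\sigma^2:\ \sigma\ge0\text{ is a random variable with }\E\,\delta_G(\eps,\sigma)\le\delta\big\}.
\]
Write $\OPT$ for the infimum of $\MeanSE$, or of $\MaxSE$, over all $(\eps,\delta)$-DP mechanisms. Our statements hold for either choice. All lower bounds allow the mechanism to see the whole stream, and all upper bounds are achieved online.

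\begin{theorem}[Sharp constant]\label{thm:sharp}
Fix $c_0>0$. Let $\eps\ge0$ and $0<\delta\le1-c_0$ depend on $n$ in such a way that $L\to\infty$ and $U=o(L)$. Then
\[
\OPT=(1+o(1))\,v(\eps,\delta)\,\frac{L^2}{\pi^2}.
\]
If $\eps\le1$ and $\delta\le1/2$, then $v(\eps,\delta)=\sigma_*(\eps,\delta)^2$.
\end{theorem}

The theorem covers every fixed pair $\eps\ge0$, $\delta\in(0,1)$. One might hope to remove the hypothesis $U=o(L)$. Our second result shows that this is impossible: for $\eps\le1$, Theorem~\ref{thm:sharp} covers exactly the range in which its formula is true.

\begin{theorem}[Beyond the Gaussian range]\label{thm:beyond}
Let $0<\eps\le1$ and $L\to\infty$.
\begin{enumerate}[(a)]
\item For each $c_0>0$ there is $c_1>0$ such that, if $\delta>0$ and $D\ge c_0L$, then $\OPT\le(1-c_1)\,v(\eps,\delta)L^2/\pi^2$ for large $n$.
\item If $\delta=0$, then $\OPT\le(2/\pi^2+o(1))L^3/\eps^2$.
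\end{enumerate}
\end{theorem}

In units of $\log_2^3(n)/\eps^2$, the constant in (b) is below $0.0675$. The constants of \cite{AK26} are $0.0778$ for $\MaxSE$ and $0.0710$ for $\MeanSE$.

Our third result extends the main theorem of \cite{HL26} from one counter to any workload $B\in\R^{r\times N}$. The input is now $x\in\{0,1\}^{n\times N}$, neighbors differ in one entry, and the target is $A_nxB^\top$. The three errors are taken over all $nr$ answers. Let $\gamma_2(B)$ be the minimum of the largest row norm of $P$, over factorizations $B=PR$ in which the columns of $R$ have Euclidean norm at most $1$. Define $\gamma_F(B)$ in the same way with the root mean square row norm.

\begin{theorem}[Arbitrary workloads]\label{thm:workload}
There are universal $c,C>0$ such that, if $\delta\le1/4$ and $L\ge C(1+\eps)$, every $(\eps,\delta)$-DP mechanism for any workload $B$ satisfies
\[
\alpha_\infty\ge c\,\gamma_2(B)\frac{L^{3/2}\sqrt U}{\eta},\qquad
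\MaxSE\ge c\,\gamma_2(B)^2\frac{L^2U}{\eta^2},\qquad
\MeanSE\ge c\,\gamma_F(B)^2\frac{L^2U}{\eta^2}.
\]
All three bounds are tight up to constant factors when $r,N\le n^{O(1)}$ and $\eta\ge n^{-1+\Omega(1)}$.

If instead the hypotheses of Theorem~\ref{thm:sharp} hold and $\eta\ge n^{-o(1)}$, then the optimal $\MaxSE$ and $\MeanSE$ equal $(1+o(1))v(\eps,\delta)L^2/\pi^2$ times $\gamma_2(B)^2$ and $\gamma_F(B)^2$, respectively, uniformly in $B$.
\end{theorem}

The case $B=(1)$, $\eps\le1$ of the first assertion is \cite[Theorem 1]{HL26}. Some bound on $\eps$ is needed, since randomized response has error $o(1)$ at $\eps=3\log n$.

\begin{corollary}[Range counting]\label{cor:range}
Fix $d\ge1$ and $\eps>0$, and let $\delta\le1/4$. For counting a subset of $[n]^d$ in all boxes $[t_1]\times\dots\times[t_d]$, the optimal errors are
\[
\alpha_\infty=\Theta\big(\sqrt U\log^{d+1/2}n\big),\qquad \MeanSE,\ \MaxSE=\Theta\big(U\log^{2d}n\big).
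\]
If $\delta\ge n^{-o(1)}$, both squared errors are $(1+o(1))v(\eps,\delta)(\log(n)/\pi)^{2d}$.
\end{corollary}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
\toprule
\textbf{Regime of $\delta$} & Squared error, $d=1$ & Squared error, any $d$ & $\alpha_\infty$, any $d$\\
\midrule
$n^{-o(1)}\le\delta\le1/4$ & $\sim\sigma_*^2\log^2(n)/\pi^2$ & $\sim\sigma_*^2(\log(n)/\pi)^{2d}$ & $\Theta(\sigma_*\log^{d+1/2}n)$\\
$0<\delta\le n^{-\Omega(1)}$ & $\le(1-\Omega(1))\sigma_*^2\log^2(n)/\pi^2$ & $\Theta(\log^{2d+1}n)$ & $\Theta(\log^{d+1}n)$\\
$\delta=0$ & $\le(2+o(1))\log^3(n)/(\pi\eps)^2$ & $\Theta(\log^{2d+1}n)$ & $\Theta(\log^{d+1}n)$\\
\bottomrule
\end{tabular}
\caption{Optimal errors over all mechanisms for fixed $\eps\in(0,1]$ and fixed $d$. The orders of magnitude for $d=1$ were known \cite{HL26,BDL26,HUU23}.}
\end{table}

We do not determine the leading constant of $\alpha_\infty$, or that of the squared error when $U=\Theta(L)$.

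\paragraph{Related techniques.}
From \cite{HL26} we take the idea of scoring a random leaf by clipped probes along its path, together with the telescoping potentials. Section~\ref{sec:workload} also uses their $4$-ary tree and their choice of group size. Predicting coarse noise from finer noise appears in \cite{BDL26}, which also describes the use of a polar factor as a linear measurement. The reduction to input-independent noise and the covariance argument in Lemma~\ref{lem:reduction} follow \cite{BDKT12,ENU20}. Sharp optimality of Gaussian noise is known in high dimension when every direction of a Euclidean ball must be protected \cite{DSZ21,WBP26}. Counting protects only $n$ highly correlated directions and has no rotational symmetry. Our pure-DP mechanism adds Laplace noise to the input, as does Zou's mechanism for query release \cite{Zou26}; we claim no priority for that idea.

\section{Preliminaries}
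Logarithms are natural, $[m]=\{1,\dots,m\}$, and $G$ is a standard normal variable. We write $\Clip_a$ for the projection of $\R$ onto $[-a,a]$, and $B_i$ for column $i$ of $B$. We assume $B\ne0$.

\paragraph{Privacy.}
A mechanism is $(\eps,\delta)$-DP if $\Pr[M(x)\in S]\le e^\eps\Pr[M(x')\in S]+\delta$ for all neighbors $x,x'$ and measurable $S$. Iterating gives \emph{group privacy}: inputs at distance $k$ satisfy the same inequality with parameters $k\eps$ and $\delta_k=\delta\sum_{i<k}e^{i\eps}\le k\delta e^{k\eps}$.

Differentiating $\delta_G$ with respect to $1/\sigma$ shows that
\begin{equation}\label{eq:profile}
\delta_G(\eps,\sigma)=\int_0^{1/\sigma}\varphi\Big(\frac\eps s-\frac s2\Big)ds=e^{\eps/2}\int_0^{1/\sigma}\varphi(\eps/s)\,e^{-s^2/8}\,ds .
\end{equation}
The following facts are proved in Appendix~\ref{app:calibration}.

\begin{lemma}[Calibration]\label{lem:cal}
Let $0<\delta\le1-c_0$. With $c,C>0$ depending only on $c_0$:
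\begin{enumerate}[(a)]
\item $c(1+\eps)/\eta^2\le v(\eps,\delta)\le\sigma_*(\eps,\delta)^2\le\min\{\delta^{-2},(2D+2\eps+1)/\eps^2\}$.
\item $v(\eps,(1-t)\delta)\le(1+Ct)\,v(\eps,\delta)$ for $0\le t\le1/2$.
\item If $D\to\infty$ and $\eps\le D$, then $v(\eps,\delta)\ge(2-o(1))D/\eps^2$.
\item If $\eps\le1$ and $\delta\le1/2$, then $v(\eps,\delta)=\sigma_*(\eps,\delta)^2$.
\end{enumerate}
\end{lemma}

\paragraph{Private noise.}
Both lower bounds begin by removing the dependence of the error on the input.

\begin{definition}
A random matrix $Z\in\R^{m\times r}$ is an \emph{$(\eps,\delta)$-private noise} for $B$ if
\[
\Pr[Z+A_me_jB_i^\top\in S]\le e^\eps\Pr[Z\in S]+\delta
\]
for all $j\in[m]$, $i\in[N]$ and measurable $S$. Let $\cE(m,\eps,\delta)$ be the infimum of $\E\|Z\|_2^2/m$ over private noises for $B=(1)$.
\end{definition}

\begin{lemma}[Reduction]\label{lem:reduction}
Let $M$ be $(\eps,\delta)$-DP for $B$. Let $k,\ell,m$ be positive integers with $\chi:=m(k\ell+1)/n<1$, and put $\delta^+=\delta_k+1/(\ell+1)$. There is a $(k\eps,\delta^+)$-private noise $Z\in\R^{m\times r}$ for $B$ with $\alpha_\infty(M)\ge k\,\E\|Z\|_\infty$. Moreover, with $\cE=\cE(m,k\eps,\delta^+)$,
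\[
\MaxSE(M)\ge k^2\gamma_2(B)^2\cE,\qquad \MeanSE(M)\ge(1-\chi)k^2\gamma_F(B)^2\cE .
\]
\end{lemma}
\begin{proof}
Form $m$ consecutive blocks of $\lfloor n/m\rfloor$ time steps. Encode $X\in\{0,\dots,\ell\}^{m\times N}$ by placing $kX_{ji}$ ones at the start of block $j$ in column $i$, with zeros elsewhere. Run $M$ on this input. Let row $j$ of $\bar M(X)$ be $1/k$ times the average output over block $j$, omitting its first $k\ell$ steps. Take $X$ uniform and set $Z=\bar M(X)-A_mXB^\top$.

Fix $j,i$. Except with probability $1/(\ell+1)$ we have $X_{ji}\ge1$; let $X'$ be obtained by decreasing this entry by one. Then $Z+A_me_jB_i^\top=\bar M(X)-A_mX'B^\top$. Group privacy lets us replace $\bar M(X)$ by $\bar M(X')$. Since $X\mapsto X'$ is injective and $X$ is uniform, $Z$ is $(k\eps,\delta^+)$-private.

Each entry of $kZ$ is an average of errors of $M$, and the averages use at least $(1-\chi)n$ time steps in total. Put $\Sigma=\E Z^\top Z/m$, which we may assume finite when bounding squared errors. Convexity gives the claim about $\alpha_\infty$, as well as
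\[
\MaxSE(M)\ge k^2\max_y\Sigma_{yy},\qquad\MeanSE(M)\ge(1-\chi)k^2\tr(\Sigma)/r .
\]
Let $\Sigma'=\Sigma+tI$ with $t>0$, and choose $i$ to maximize $\Delta^2=B_i^\top\Sigma'^{-1}B_i$. The vector $Z\Sigma'^{-1}B_i/\Delta^2$ is a private noise for the workload $(1)$, so $\cE\le\Delta^{-2}$. The factorization $B=\Sigma'^{1/2}(\Sigma'^{-1/2}B)$ gives $\gamma_2(B)^2\le\Delta^2\max_y\Sigma'_{yy}$ and $\gamma_F(B)^2\le\Delta^2\tr(\Sigma')/r$. Let $t\to0$.
\end{proof}

\paragraph{Martingales.}
Azuma's inequality states that a sum of $H$ martingale differences bounded by $a$ is at least $t>0$ with probability at most $e^{-t^2/(2Ha^2)}$. We also use a standard form of the Skorokhod embedding \cite[Appendix I]{HH80}.

\begin{lemma}[Embedding]\label{lem:embed}
Let $u_1,\dots,u_H$ be finitely valued random variables. Let $\xi_1,\dots,\xi_H$ be martingale differences for their filtration, bounded by $a$, with conditional variances $\nu_h$. They can be realized on a filtered space with a Brownian motion $W$ and a stopping time $\tau$ so that $u_1,\dots,u_H$ are known at time $\tau$, $\sum_h\xi_h=W(\tau)$, and
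\[
\Pr\Big[\big|\tau-\textstyle\sum_h\nu_h\big|>\zeta H\Big]\le2e^{-cH}\qquad\text{for every }\zeta>0,\text{ with }c=c(a,\zeta)>0 .
\]
\end{lemma}
\begin{proof}
Given the past, the law of $\xi_h$ is a mixture of centered laws on at most two points of $[-a,a]$. Sample such a pair and run $W$ until its increment hits one of the two points. Then sample $u_h$ conditionally on this value of $\xi_h$. The duration of this step has conditional mean $\nu_h$. It is at most the exit time from $[-a,a]$, which has an exponential tail. The Chernoff bound, applied conditionally step by step, finishes the proof.
\end{proof}

\section{The sharp lower bound}
\subsection{Proof overview}
Given a private noise $Z$ and a uniform position $J$, we try to distinguish $Z$ from $Z+A_me_J$. We do this as successfully as if $Z$ were a mixture of Gaussian square-root noises with the same mean square. There are two ingredients.

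The first is a probe that loses nothing asymptotically. We use a tree of large degree $b$ and apply a truncated Hilbert transform to the means of the children of each node. This transform has norm at most $1$, and it responds to a unit step by about $\log(b)/\pi$. Along a path, the responses add up to about $\log(m)/\pi$.

The second ingredient makes the score Gaussian. A martingale with small steps need not be close to a mixture of Gaussians, because its later variances can depend on its current value. We therefore record the sizes of the steps in a word $\lambda$, condition on that word, and recenter each step under the conditional law. The total variance is then essentially bounded by a known quantity, and we fill the difference with independent noise.

The word and the centering must not react to the step that we want to detect. To ensure this, we read the word from siblings far from the path, and we leave out a small neighborhood of the path when centering. A counting argument shows that the omitted siblings rarely matter.

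\subsection{Tree setup and definitions}
Fix $\theta\in(0,1/10)$, and put $\Lambda=1+\eps$ and $\omega=e^{-\Lambda/\theta}$. By Lemma~\ref{lem:cal}(a), using its first upper bound for $\eps\le1$ and its second for $\eps>1$, there is $V_0=V_0(\theta)$ with
\begin{equation}\label{eq:V0}
\delta_G\big(\eps,\sqrt{V_0/\Lambda}\big)\le\omega/2\qquad\text{for all }\eps\ge0 .
\end{equation}
Let $a=1+\sqrt{V_0/\theta}$. Take $K$ large in terms of $\theta$, and let $b$ be any even integer that is sufficiently large in terms of $\theta$ and $K$. Set
\[
H=\lceil K\Lambda\rceil,\qquad m=b^H,\qquad s=\sqrt{\Lambda/H},\qquad w=\lfloor b/\log b\rfloor .
\]
We define the following objects for a vector $z\in\R^m$ and a leaf $j\in[m]$.

\begin{itemize}
\item \textbf{Tree.} The root is $u_0=[m]$, and each internal node is split into $b$ equal consecutive intervals. The path to $j$ is $u_0,u_1,\dots,u_H$. For a non-root node $u$, let $u+i$ be the sibling $i$ places to its right, and let $u^\circ$ be the sibling at distance $b/2$. A node counts as its own sibling. Call $u$ \emph{interior} if it is not among the first $w$ or last $w$ children of its parent. Let $\cN(u)$ be the set of siblings at cyclic distance less than $w$ from $u$ or from $u^\circ$.

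\item \textbf{Probes.} Let $\bar z_u$ be the mean of $z$ on $u$. For $0<|i|<w$, let $\kappa(i)=(1-|i|/w)/(\pi i)$, and put $s_0=\sum_{0<i<w}\kappa(i)\ge(\log w-1)/\pi$. Define
\[
Y(u)=\frac s{s_0}\sum_{0<|i|<w}\kappa(i)\,\bar z_{u+i}
\]
for interior $u$, and $Y(u)=0$ otherwise. Let $f(u)=\Clip_a(Y(u))$.

\item \textbf{Words.} Let $\lambda_h(j)$ be $f(u_h^\circ)^2$ rounded up to a multiple of $\theta$. Put
\[
\lambda(j)=(\lambda_1(j),\dots,\lambda_H(j)),\qquad V=3\theta+\frac1H\sum_h\lambda_h(j).
\]
For any word $\lambda$ and any node $u$ of depth $h$, let $n_\lambda(u)$ count the leaves $j'\in u$ with $\lambda_i(j')=\lambda_i$ for all $i\ge h$.

\item \textbf{Centering.} Let $\cP_h$ be the distribution on the children of $u_{h-1}$ proportional to $n_{\lambda(j)}$. Let $\mu_h,\nu_h$ be the mean and variance of $f$ under $\cP_h$. Let $\hat\mu_h,\hat\nu_h$ be its mean and variance under $\cP_h$ conditioned on avoiding $\cN(u_h)$. Both are $0$ if $\cP_h(\cN(u_h))=1$.

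\item \textbf{Score.} With $t=(HV-\sum_h\hat\nu_h)_+$ and an independent standard normal $G$, set
\[
S(j,z)=\frac1{\sqrt{\Lambda H}}\Big(\sum_{h=1}^H\big(f(u_h)-\hat\mu_h\big)+\sqrt t\,G\Big).
\]
\end{itemize}

From now on $J$ is a uniform leaf. The first $h-1$ letters of $\lambda(J)$ are determined by $u_{h-1}$. Hence $\cP_h$ is the conditional law of $u_h$ given $\lambda(J)$ and $u_{h-1}$.

\subsection{Tree lemmas}
\begin{lemma}[Energy]\label{lem:energy}
For every $z$, \ $\displaystyle\E_J\frac V\Lambda\le\frac{4\theta}\Lambda+\frac{\|z\|_2^2}{m(Hs_0)^2}$.
\end{lemma}
\begin{proof}
Up to a factor of modulus one, the Fourier symbol of $\kappa$ is $\frac2\pi\sum_{0<i<w}(1-i/w)\sin(ix)/i$. This is a Fej\'er mean of the function $1-x/\pi$ on $(0,2\pi)$, so its absolute value is at most $1$. Convolution with $\kappa$ is therefore a contraction on $\ell_2(\mathbb Z)$. Since $\kappa$ sums to zero, we may subtract the parent's mean from the means of its children, and then extend by zero. This gives
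\[
\E[Y(u_h)^2\mid u_{h-1}]\le(s/s_0)^2\,\E[(\bar z_{u_h}-\bar z_{u_{h-1}})^2\mid u_{h-1}].
\]
The increments of the martingale $\bar z_{u_h}$ are orthogonal, so $\E\sum_hY(u_h)^2\le(s/s_0)^2\|z\|_2^2/m$. Finally, $u_h^\circ$ has the same law as $u_h$, so $\E\lambda_h(J)\le\theta+\E Y(u_h)^2$.
\end{proof}

\begin{lemma}[Invariance]\label{lem:invariance}
Replacing $z$ by $z+A_me_j$ does not change $\lambda(j)$, $V$, or any $\hat\mu_h,\hat\nu_h$ at the leaf $j$. If $V\le V_0$ and at most $\Lambda$ of the nodes $u_1,\dots,u_H$ are not interior, then, with the same $G$,
\[
S(j,z+A_me_j)\ge S(j,z)+1-2\theta .
\]
\end{lemma}
\begin{proof}
A probe is unchanged if the step $A_me_j$ is constant on the union of the nodes that it reads. So $Y(u)$ can change only if $u$ is a sibling of some $u_h$ at distance less than $w$. In particular $Y(u_h^\circ)$ is unchanged, and hence so are $\lambda(j)$ and $V$.

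Let $u\notin\cN(u_h)$ be a sibling of $u_h$. The probes at $u$, at $u^\circ$ and at all proper descendants of $u$ are unchanged. They determine $f(u)$ and $n_{\lambda(j)}(u)$. Thus $\hat\mu_h$ and $\hat\nu_h$ are unchanged.

If $u_h$ is interior, then $Y(u_h)$ increases by exactly $s\le1$; otherwise it stays $0$. So $f(u_h)$ never decreases, and it increases by $s$ if $u_h$ is interior and $|Y(u_h)|\le a-1$. It remains to count the levels with $|Y(u_h)|>a-1$. For this count we use the inequality
\begin{equation}\label{eq:typical}
\sum_hf(u_h)^2\le HV,
\end{equation}
which we take as a further hypothesis of the last assertion; Lemma~\ref{lem:gauss} supplies it together with the bound on non-interior nodes. Under \eqref{eq:typical}, there are at most $HV_0/(a-1)^2=\theta H$ such levels. Also $\Lambda\le\theta H$. The score therefore increases by at least $(1-2\theta)Hs/\sqrt{\Lambda H}=1-2\theta$.
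\end{proof}

\begin{lemma}[Gaussian coupling]\label{lem:gauss}
Fix $z$. The independent pair $(J,G)$ can be coupled with a standard normal $G_0$, independent of $V$, so that the following hold with probability at least $1-5\omega^2$: at most $\Lambda$ of the nodes $u_1,\dots,u_H$ are not interior, \eqref{eq:typical} holds, and
\[
\big|S(J,z)-\sqrt{V/\Lambda}\,G_0\big|\le2\theta .
\]
\end{lemma}
\begin{proof}
We discard five events, each of probability at most $\omega^2=e^{-2\Lambda/\theta}$.

\emph{The omitted siblings.} Let $\rho=\sqrt{w/b}$, which tends to $0$ as $b$ grows. For a fixed word $\lambda$, call $u$ \emph{$\lambda$-bad} if it is not interior, or if the total of $n_\lambda$ on $\cN(u)$ exceeds $\rho$ times its total on all siblings of $u$. Each node lies in at most $4w$ sets $\cN(u)$. So every parent has at most $2w+4w/\rho\le6\rho b$ children that are $\lambda$-bad. The path to $J$ thus contains at least $\Lambda$ such nodes with probability at most $2^H(6\rho)^\Lambda$. There are at most $(a^2/\theta+2)^H$ words, and $H\le2K\Lambda$. By a union bound, the probability that this happens for some word is at most
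\[
\big((2a^2/\theta+4)^{2K}\cdot6\rho\big)^\Lambda\le\omega^2
\]
for large $b$. Discard this event. Then at most $\Lambda$ nodes of the path are not interior, and $\sum_h\cP_h(\cN(u_h))\le\Lambda+\rho H\le2\Lambda$. Conditioning $\cP_h$ on avoiding $\cN(u_h)$ changes it by $\cP_h(\cN(u_h))$ in total variation. Since $|f|\le a$, we get
\begin{equation}\label{eq:omit}
\sum_h|\hat\mu_h-\mu_h|\le4a\Lambda,\qquad\sum_h|\hat\nu_h-\nu_h|\le10a^2\Lambda .
\end{equation}
These bounds also cover levels with $\cP_h(\cN(u_h))=1$. Put $\zeta=\theta^3/12$. For large $K$, the two right-hand sides are at most $\theta\sqrt{\Lambda H}$ and $\zeta H$, respectively.

\emph{The variance budget.} Under the uniform law of $J$, the variables $f(u_h)^2-f(u_h^\circ)^2$ are martingale differences bounded by $a^2$. Under the law of $J$ given $\lambda(J)$, the same is true of $\mu_h^2+\nu_h-f(u_h)^2$. By Azuma's inequality, each of the bounds
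\[
\sum_hf(u_h)^2\le\sum_h\lambda_h(J)+\theta H,\qquad\sum_h\nu_h\le\sum_hf(u_h)^2+\theta H
\]
fails with probability at most $e^{-\theta^2H/(2a^4)}\le\omega^2$, for large $K$. Discard both failures. Now \eqref{eq:typical} holds. By \eqref{eq:omit} we also have $\sum_h\hat\nu_h\le HV$, so $t=HV-\sum_h\hat\nu_h$.

\emph{The coupling.} Condition on $\lambda(J)$ only; this fixes $V$. Apply Lemma~\ref{lem:embed} to the martingale differences $f(u_h)-\mu_h$, which are bounded by $2a$. The number $t$ is known at time $\tau$. By the strong Markov property we may realize $G$, independently of $J$, so that $\sqrt t\,G=W(\tau+t)-W(\tau)$. Then
\[
\sqrt{\Lambda H}\,S(J,z)=W(\tau+t)+\sum_h(\mu_h-\hat\mu_h).
\]
Define $G_0=W(HV)/\sqrt{HV}$. It is standard normal for each value of $\lambda(J)$, and so is independent of $V$.

For large $K$ we may discard the event $|\tau-\sum_h\nu_h|>\zeta H$. Then $|\tau+t-HV|\le2\zeta H$. By the reflection principle,
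\[
\Pr\Big[\sup_{x\ge0,\ |x-HV|\le2\zeta H}|W(x)-W(HV)|>\theta\sqrt{\Lambda H}\Big]\le4e^{-\theta^2\Lambda/(4\zeta)}=4\omega^3\le\omega^2 .
\]
After discarding this last event, \eqref{eq:omit} gives the claimed approximation.
\end{proof}

\begin{lemma}[Privacy bound]\label{lem:core}
For every $\theta\in(0,1/10)$ there is $C_\theta$ such that, for every integer $m$ with $\log m\ge C_\theta\Lambda$ and every $\delta<1-e^{-\Lambda/\theta}$,
\[
(1-7\theta)^2\,v\big(\eps,\delta+e^{-\Lambda/\theta}\big)\le\frac{\pi^2\cE(m,\eps,\delta)}{\log^2m}+\frac{4\theta}\Lambda .
\]
\end{lemma}
\begin{proof}
Let $Z\in\R^m$ be an $(\eps,\delta)$-private noise with finite second moments. Suppose first that $m=b^H$ as above. Put $\sigma=\sqrt{V/\Lambda}$, $\Delta=1-6\theta$ and $y=\Delta/2+\eps\sigma^2/\Delta$. For fixed $\sigma$,
\begin{equation}\label{eq:np}
\Pr[\sigma G_0+\Delta>y]-e^\eps\Pr[\sigma G_0>y]=\delta_G(\eps,\sigma/\Delta).
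\end{equation}
Say that $z$ \emph{tags} $j$ if $V\le V_0$ and $S(j,z)>y+2\theta$.

Condition on $Z$ and consider the good event of Lemma~\ref{lem:gauss}. On this event, $Z$ tags $J$ only if $V\le V_0$ and $\sigma G_0>y$. The event includes \eqref{eq:typical}, so by Lemma~\ref{lem:invariance}, $Z+A_me_J$ tags $J$ whenever $V\le V_0$ and $\sigma G_0+\Delta>y$. Privacy, applied for each fixed $(J,G)$ and then averaged, says that
\[
\Pr[Z+A_me_J\text{ tags }J]-e^\eps\Pr[Z\text{ tags }J]\le\delta .
\]
With \eqref{eq:np}, this yields
\[
\E\big[\mathbf 1\{V\le V_0\}\,\delta_G(\eps,\sigma/\Delta)\big]\le\delta+5(1+e^\eps)\omega^2\le\delta+\omega/2 .
\]
By \eqref{eq:V0}, the event $V>V_0$ contributes at most $\omega/2$ more. So $\sigma/\Delta$ is feasible in the definition of $v(\eps,\delta+\omega)$, and Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:core}
\Delta^2\,v(\eps,\delta+\omega)\le\frac{4\theta}\Lambda+\frac{\E\|Z\|_2^2}{m(Hs_0)^2}.
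\end{equation}

For general $m$, let $b$ be the largest even integer with $b^H\le m$. Keep the $b^H$ coordinates of $Z$ with the smallest second moments, in their original order. They form a private noise with no larger mean square, so \eqref{eq:core} still holds. A large $C_\theta$ makes $b$ as large as required. It also ensures $\pi Hs_0\ge(1-\theta)H\log(b+2)\ge(1-\theta)\log m$, which completes the proof.
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:sharp} and in the last part of Theorem~\ref{thm:workload}]
Let $\mathrm{err}$ denote either $\MaxSE(M)/\gamma_2(B)^2$ or $\MeanSE(M)/\gamma_F(B)^2$. Suppose that a group size $k$ and parameters $\eps'=k\eps$ and $\delta'\ge\delta_k$ satisfy
\begin{equation}\label{eq:balanced}
\eps'=o(L),\quad\log(1/\delta')=O(1+\eps'),\quad\delta'\le1-\Omega(1),\quad\log(n/k)\ge(1-o(1))L .
\end{equation}
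Apply Lemma~\ref{lem:reduction} with $\ell=\lceil L/\delta'\rceil=e^{o(L)}$ and $m=\lfloor n/(L(k\ell+1))\rfloor$. Then $\chi\le1/L$, $\delta^+\le(1+1/L)\delta'$ and $\log m\ge(1-o(1))L$. Next apply Lemma~\ref{lem:core} at privacy level $\eps'$, with $\theta\to0$ sufficiently slowly. The term $e^{-(1+\eps')/\theta}$ is $o(\delta')$, so Lemma~\ref{lem:cal}(b) absorbs it. The term $4\theta/(1+\eps')$ is $o(v(\eps',\delta'))$ by Lemma~\ref{lem:cal}(a). Hence
\[
\mathrm{err}\ge(1-o(1))\,k^2v(\eps',\delta')L^2/\pi^2 .
\]

It remains to arrange \eqref{eq:balanced} with $k^2v(\eps',\delta')\ge(1-O(\beta))v(\eps,\delta)$, for any small fixed $\beta>0$. We have $\eps+D=o(L)$. By passing to subsequences, we may assume one of three cases.

\begin{itemize}
\item \textbf{$D=O(1+\eps)$ and $\eta=\Omega(1)$.} Take $k=1$ and $\delta'=\delta$.

\item \textbf{$D/(1+\eps)\to\infty$.} Here $\eta=\eps$ and $\delta\le\eps e^{-D}$. Take $k=\lceil\beta D/\eps\rceil$, so that $\eps'\sim\beta D$. Eventually $\delta_k\le\eps'e^{\eps'-D}\le\delta':=e^{-(1-2\beta)D}$, and \eqref{eq:balanced} holds. Lemma~\ref{lem:cal}(c) gives $k^2v(\eps',\delta')\ge(2-o(1))(1-2\beta)D/\eps^2$. Lemma~\ref{lem:cal}(a) gives $v(\eps,\delta)\le(2+o(1))D/\eps^2$.

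\item \textbf{$D=O(1)$ and $\eta\to0$.} Take $k=\lceil\beta^2/\eta\rceil$ and $\delta'=k\delta e^{k\eps}$. Eventually $\eps'\le2\beta^2$ and $\beta^2e^{-D}\le\delta'\le3\beta^2$, so \eqref{eq:balanced} holds. Let $\sigma'$ be feasible for $v(\eps',\delta')$, and set $\sigma=k\max\{\sigma',1/\beta\}$. By \eqref{eq:profile},
\[
\delta_G(\eps',\sigma')\ge\delta_G(k\eps,\sigma/k)=ke^{k\eps/2}\int_0^{1/\sigma}\varphi(\eps/s)e^{-k^2s^2/8}ds\ge ke^{-\beta^2/8}\delta_G(\eps,\sigma).
\]
Thus $v(\eps,e^{3\beta^2}\delta)\le k^2(v(\eps',\delta')+\beta^{-2})$. Lemma~\ref{lem:cal}(a) gives $v(\eps',\delta')=\Omega(\beta^{-4})$, and Lemma~\ref{lem:cal}(b) completes the comparison.\qedhere
\end{itemize}
\end{proof}

The matching upper bounds are in Appendix~\ref{app:upper}. The last sentence of Theorem~\ref{thm:sharp} is Lemma~\ref{lem:cal}(d).

\section{Lower bounds for arbitrary workloads}\label{sec:workload}
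Lemma~\ref{lem:reduction} reduces the squared errors to one counter, but $\alpha_\infty$ needs a further idea. We apply a nonlinear probe to each query separately, and only then combine the queries using a dual certificate for $\gamma_2(B)$. We bound the individual probes with the sine function, because the terms of its power series can be controlled through $\gamma_2$.

\subsection{Tree lemmas}
Let $\gamma=\gamma_2(B)$. For a probability vector $p$, write $\|f\|_{(p)}^2=\sum_yp_yf_y^2$.

\begin{lemma}[Certificate]\label{lem:dual}
There are probability vectors $p$ on $[r]$ and $q$ on $[N]$, and a matrix $T\in\R^{N\times r}$, such that for all $f\in\R^r$:
\begin{enumerate}[(i)]
\item $\|Tf\|_{(q)}\le\|f\|_{(p)}$;
\item $\big\|\big(\sum_yT_{iy}f_yB_{yi}^{\,l}\big)_i\big\|_{(q)}\le\gamma^l\|f\|_{(p)}$ for every integer $l\ge1$;
\item $(TB)_{ii}=\gamma$ whenever $q_i>0$.
\end{enumerate}
\end{lemma}
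\begin{proof}
By duality \cite{LSS08}, $\gamma$ is the maximum, over probability vectors $p,q$, of the trace norm of $\tilde B=(\sqrt{p_yq_i}B_{yi})_{y,i}$. Take a maximizing pair and a contraction $O$ with $\tr(O\tilde B)=\gamma$. Let $T_{iy}=O_{iy}\sqrt{p_y/q_i}$, or $0$ if $q_i=0$. This gives (i).

Write $B_{yi}=\langle P_y,R_i\rangle$ with $\|P_y\|_2\le\gamma$ and $\|R_i\|_2\le1$. Entry $i$ of the vector in (ii) is $\langle\sum_yT_{iy}f_yP_y^{\otimes l},R_i^{\otimes l}\rangle$. Use Cauchy--Schwarz, and then apply (i) to each tensor coordinate, to get (ii).

Under $q$, the numbers $(TB)_{ii}$ have mean $\tr(O\tilde B)=\gamma$. By (ii), their second moment is at most $\gamma^2$. So they are constant, which is (iii).
\end{proof}

\begin{lemma}[Noise lower bound]\label{lem:product}
There are universal $c,C>0$ such that, if $\Lambda=1+\eps$, $H\ge C\Lambda$ and $m=4^H$, then every $(\eps,1/2)$-private noise $Z\in\R^{m\times r}$ for $B$ has $\E\|Z\|_\infty\ge c\gamma H^{3/2}/\sqrt\Lambda$. Also $\cE(m,\eps,1/2)\ge cH^2/\Lambda$.
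\end{lemma}
\begin{proof}
Let $\theta=10^{-3}$ and $g=(64/\theta)\sqrt{\Lambda/H}$. For large $C$ we have $g\le\theta$. Use the $4$-ary tree on $[m]$, and write $u^0,\dots,u^3$ for the children of $u$ from left to right. For $z\in\R^{m\times r}$, let $\phi_{u,y}$ be the maximum of column $y$ of $z$ over $u$. For the second claim, use the mean instead. Define
\[
d_{u,y}=\frac g\gamma\big(\phi_{u^2,y}-\phi_{u^0,y}\big),\qquad F_{u,i}=\sum_yT_{iy}\sin d_{u,y}.
\]
For an internal node $u$ containing $j$, let $\chi_u(j)$ be $1$ if $j\in u^1$, $-1$ if $j\in u^3$, and $0$ otherwise. Summing over these $H$ nodes, set
\[
S(j,i,z)=\sum_{u\ni j}\chi_u(j)\Clip_{1/\theta}(F_{u,i}).
\]
Draw $J$ uniformly and $I\sim q$, independently of each other and of $Z$. Let $S=S(J,I,Z)$ and $S'=S(J,I,Z+A_me_JB_I^\top)$. Given $Z$ and $I$, the terms of $S$ are martingale differences. By Azuma's inequality, each of the events $S\ge gH/16$ and $S\le-gH/16$ has probability at most $e^{-8\Lambda}$. Privacy then gives
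\begin{equation}\label{eq:tag}
\Pr[S'\ge gH/16]\le e^{\eps-8\Lambda}+1/2<0.6 .
\end{equation}

We now compare $S'$ with $S$. If $\chi_u(J)=-1$, both probed children precede $J$, and the term is unchanged. If $\chi_u(J)=1$ and $I=i$, then $d_{u,y}$ increases by $gB_{yi}/\gamma$. Expand
\[
\sin(d+x)-\sin d=x+(\cos d-1)x+\sum_{l\ge2}\sin^{(l)}(d)\,x^l/l! .
\]
Put $\epsilon_u=\|(1-\cos d_{u,y})_y\|_{(p)}$. By Lemma~\ref{lem:dual}, $F_{u,i}$ increases by $g+E_{u,i}$, where $\|E_{u,\cdot}\|_{(q)}\le g\epsilon_u+g^2$. Clipping is monotone and $1$-Lipschitz, so the clipped term increases by at least $g-\mathrm{Loss}_u$, where
\[
\mathrm{Loss}_u=|E_{u,I}|+g\,\mathbf 1\{|F_{u,I}|>1/(2\theta)\}.
\]
Since $\|F_{u,\cdot}\|_{(q)}\le1$, we have $\E_I\mathrm{Loss}_u\le g(\epsilon_u+g+4\theta^2)\le g(\epsilon_u+2\theta)$.

Suppose that $\E\sum_{u\ni J}\epsilon_u^2\le\theta^2H$. Then the expected total loss is at most $3\theta gH$, so the total loss exceeds $gH/16$ with probability at most $48\theta$. By Chebyshev's inequality, at least $3H/16$ nodes have $\chi_u(J)=1$, except with probability $48/H$. Hence $S'\ge S+gH/8\ge gH/16$ with probability at least $1-48\theta-48/H-e^{-8}>0.9$. This contradicts \eqref{eq:tag}. Since $(1-\cos d)^2\le\min\{2|d|,d^2\}$, we conclude that
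\begin{equation}\label{eq:large}
\theta^2H<\sum_yp_y\,\E\sum_{u\ni J}\min\{2|d_{u,y}|,\,d_{u,y}^2\}.
\end{equation}

For the maximum probe, $|\phi_{u^2,y}-\phi_{u^0,y}|\le\sum_{l=0}^3(\phi_{u,y}-\phi_{u^l,y})$. This is four times the expected decrease of $\phi$ on passing to a random child. The decreases telescope along the path to at most $2\|Z\|_\infty$. So \eqref{eq:large} gives $\theta^2H\le16(g/\gamma)\E\|Z\|_\infty$, which is the first claim.

For the mean probe take $B=(1)$. Now $(\phi_{u^2}-\phi_{u^0})^2\le2\sum_{l=0}^3(\phi_{u^l}-\phi_u)^2$. By orthogonality of martingale increments, \eqref{eq:large} gives $\theta^2H\le8g^2\E\|Z\|_2^2/m$, which is the second claim.
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:workload}]
Let $U_0=1+\min\{L,D\}$ and $k=\max\{1,\lfloor\beta U_0/\eta\rfloor\}$ for a small universal $\beta>0$. If $k=1$, then $\delta_k=\delta\le1/4$. Otherwise $k\eta\le\beta U_0$ and $\delta/\eta\le e^{1-U_0}$, so
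\[
\delta_k\le\beta U_0e^{1-(1-\beta)U_0}\le\beta/(1-\beta)\le1/4 .
\]
Apply Lemma~\ref{lem:reduction} with $\ell=3$ and the largest $m=4^H$ for which $\chi\le1/2$. Then $\delta^+\le1/2$. Since $n/k\ge e^L/(2+L)$, we have $H\ge L/2$ for large $L$. Also $1+k\eps\le1+\eps+\beta(1+L)$. So Lemma~\ref{lem:product} applies at privacy level $k\eps$, provided $\beta$ is small and $L/(1+\eps)$ is large. Finally, $k\eta\ge\max\{\eps,\beta U_0/2\}\ge\beta U/4$ and $1+k\eps\le2U$. Thus $k^2/(1+k\eps)=\Omega(U/\eta^2)$, and all three bounds follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Apply Theorem~\ref{thm:workload} to $B=A_n^{\otimes(d-1)}$. The trace norm of $A_n$ is $n(\log(n)/\pi+O(1))$, and $\gamma_F$ of a square matrix is at least its trace norm divided by its order; see \cite[Lemmas 2.2 and 2.4]{HKUU26}. The trace norm is multiplicative under tensor products. Together with tensor powers of the factorization in Appendix~\ref{app:upper}, this shows that $\gamma_F(B)$ and $\gamma_2(B)$ are both $(1+o(1))(\log(n)/\pi)^{d-1}$.
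\end{proof}

\appendix
\section{Upper bounds}\label{app:upper}
We use the square-root factorization \cite{FHU23}. The matrix $A_m^{1/2}$ has entries $a_{t-j}$, where $a_i=4^{-i}\binom{2i}i$ for $i\ge0$ and $a_i=0$ for $i<0$. For $i\ge0$ these numbers decrease and satisfy $a_i\le(i+1)^{-1/2}$. By Stirling's formula, all rows and columns have squared norm at most
\[
\Gamma_m=\sum_{i<m}a_i^2=\log(m)/\pi+O(1).
\]
For one counter we first sum the stream over blocks of length $\lceil1/\bar\eta\rceil$, and at each time we report the estimate for the last complete block. Padding with empty blocks, we take the number $m$ of blocks to be a power of two with $\log m=L+O(1)$. For centered noise, blocking adds at most $1/\eta^2$ to the squared error. All noises below are independent of the input and can be drawn in advance, so the mechanisms run online.

\subsection{A pure-DP factorization mechanism}
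\begin{lemma}\label{lem:pure}
Let $Q=PR\in\R^{r\times N}$, where the columns of $R$ have norm at most $1$. Put $q=1/(N\log(3N))$ and $\sigma=(3+\sqrt{2\log(2/q)})/\eps$. Let $\xi_1,\dots,\xi_N$ be independent, each a standard Laplace variable with probability $q$ and zero otherwise. Let $\mathbf G$ be an independent standard Gaussian vector. Then
\[
M(x)=Q(x+\sigma\xi)+\sigma P\mathbf G
\]
is $(\eps,0)$-DP under a change of one coordinate of $x$ by at most $1$. Its error in row $y$ is centered, with variance at most $(1+2Nq)\sigma^2\|P_y\|_2^2$. Also $\alpha_\infty(M)\le(1+\sqrt{2\log(2r)})\,\sigma\max_y\|P_y\|_2$.
\end{lemma}
\begin{proof}
Suppose that coordinate $i$ changes. Write $\mathbf G=GR_i+\mathbf G'$, where $\mathbf G'$ is independent of $G$ and has covariance $I-R_iR_i^\top$. The output is then a randomized post-processing of $x_i/\sigma+\xi_i+G$.

The density of $\xi_i+G$ is $f=(1-q)\varphi+q\psi$, where $\psi(t)=\frac12\E e^{-|t-G|}$. We have $|\psi'|\le\psi$ and $\psi(t)\ge e^{-|t|}/5$. Therefore
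\[
|f'(t)|/f(t)\le1+|t|\min\{1,(2/q)e^{|t|-t^2/2}\}.
\]
Let $t_0=2+\sqrt{2\log(2/q)}$. The function $te^{t-t^2/2}$ decreases for $t\ge2$, and $e^{t_0-t_0^2/2}\le e^{-(t_0-2)^2/2}=q/2$. So $|(\log f)'|\le1+t_0=\eps\sigma$, which proves privacy.

The error bounds follow from $|Q_{yi}|\le\|P_y\|_2$, $\E\xi_i^2=2q$, $\E\|\xi\|_1=Nq\le1$, and the usual bound on a maximum of Gaussians.
\end{proof}

Applying the lemma to the block sums, with $P=\Gamma_m^{1/2}A_m^{1/2}$ and $R=\Gamma_m^{-1/2}A_m^{1/2}$, proves Theorem~\ref{thm:beyond}(b).

\subsection{Matching upper bounds}
For Theorem~\ref{thm:sharp}, draw a nearly optimal scale $\sigma$ from the definition of $v$, and add $\sigma\Gamma_m^{1/2}A_m^{1/2}\mathbf G$ to the prefix sums of the blocks. Averaging the Gaussian guarantee over $\sigma$ shows that this is $(\eps,\delta)$-DP. Its $\MaxSE$ is at most $(1+o(1))v\Gamma_m^2+\eta^{-2}$. The last term is $O(v)$ by Lemma~\ref{lem:cal}(a).

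For Theorem~\ref{thm:workload}, do not block. Take a factorization $B=PR$ that is optimal for the relevant norm, and use
\[
A_n\otimes B=(\Gamma_n^{1/2}A_n^{1/2}\otimes P)(\Gamma_n^{-1/2}A_n^{1/2}\otimes R).
\]
The same Gaussian mixture gives the sharp upper bounds, since $\log n\sim L$ when $\eta\ge n^{-o(1)}$. For tightness up to constant factors, we have $\log(nrN)=O(L)$. If $D\le L$, use Gaussian noise, for which $\sigma_*^2\le2U/\eta^2$ by Lemma~\ref{lem:cal}(a). If $D>L$, then $\eta=\eps$, and Lemma~\ref{lem:pure} applies with $\sigma^2=O(L/\eps^2)=O(U/\eta^2)$. Both choices match the lower bounds on squared error. Taking the maximum over $nr$ answers costs a factor $O(\sqrt L)$, which matches the bound on $\alpha_\infty$.

\subsection{Beating Gaussian noise for polynomially small $\delta$}
We perturb the Gaussian density while preserving its variance. The tails of the privacy loss improve to first order in the perturbation, and its variance worsens only to second order.

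\begin{lemma}\label{lem:perturb}
There are universal $c,C>0$ such that, for every small $\theta>0$, there is a smooth, positive, even density $p$ of variance $1$ with the following property. The function $\rho=-p'/p$ satisfies $\rho'\le2$, and for $\xi\sim p$ and $|t|\le18$,
\[
\Psi(t):=\log\E e^{t\rho(\xi)}\le t^2/2-c\theta t^4+C\theta^2t^2 .
\]
\end{lemma}
\begin{proof}
Let $\omega=1/18$ and $g(x)=\frac32-2e^{\omega^2/2}\cos\omega x+\frac12e^{2\omega^2}\cos2\omega x$. Then
\[
\bar g(t):=\E g(G+t)=(1-\cos\omega t)^2 .
\]
Thus $\E g(G)=\bar g(0)=0$ and $\E[(G^2-1)g(G)]=\bar g''(0)=0$. For small $\theta$, the function $p=\varphi\cdot(1+\theta g)$ is therefore a density of variance $1$. Also $\rho(x)=x-\theta g'(x)/(1+\theta g(x))$ has derivative at most $2$. Completing the square gives
\[
F(\theta,t):=e^{\Psi(t)-t^2/2}=\E\Big[(1+\theta g(G+t))\exp\Big(-\frac{t\theta g'(G+t)}{1+\theta g(G+t)}\Big)\Big].
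\]
The function $F$ is smooth and even in $t$, and $F(0,t)=F(\theta,0)=1$. Hence $\partial_\theta^2F=O(t^2)$ for $|t|\le18$, and
\[
F(\theta,t)=1+\theta\big(\bar g(t)-t\bar g'(t)\big)+O(\theta^2t^2).
\]
For $y=\omega t\in[-1,1]$, the coefficient of $\theta$ is $(1-\cos y)(1-\cos y-2y\sin y)\le-y^4/3$. Now use $\log F\le F-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}(a)]
Here $\eta=\eps$ and $\delta=\eps e^{-D}$, and Lemma~\ref{lem:cal}(c) gives $v\ge(2-o(1))D/\eps^2$. If $D\ge2L$, part (b) already saves a factor of $2-o(1)$. So assume $c_0L\le D\le2L$.

Let $O$ be the orthonormal Haar transform on $\R^m$, and let $\beta$ be any column of $OA_m^{1/2}$. The entries of $\beta$ belonging to intervals of length $2l$ have total absolute value at most
\[
(2l)^{-1/2}\sum_{t\in\mathbb Z}|a_t-a_{t+l}|=2(2l)^{-1/2}\sum_{0\le t<l}a_t\le3 .
\]
The entry belonging to the constant vector is at most $2$. So $\|\beta\|_\infty\le3$, $\|\beta\|_1=O(L)$ and $\|\beta\|_2^2\le\Gamma_m$.

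Given the block sums $x$, compute $OA_m^{1/2}x+\sigma\xi$ and multiply the result by $A_m^{1/2}O^\top$. Here the $\xi_i$ are independent with the density of Lemma~\ref{lem:perturb}, and $\sigma^2=2(1-\kappa)D\Gamma_m/\eps^2$ for a constant $\kappa\in(0,1/2]$ chosen below. The $\MaxSE$ is at most
\[
\sigma^2\Gamma_m+\eps^{-2}\le(1-\kappa+o(1))\,vL^2/\pi^2 ,
\]
so it remains to prove privacy.

A change of one bit shifts $\xi$ by $h=\pm\beta/\sigma$. Put $\lambda=2D/\eps$, $t=\lambda h$ and $s=\|t\|_2^2$. Then $t_i^2=2D\beta_i^2/((1-\kappa)\Gamma_m)\le36\beta_i^2$ for large $n$. Hence $\|t\|_\infty\le18$, $\|t\|_1=O(L)$ and $s\le2D/(1-\kappa)$. Since $\rho'\le2$, the privacy loss satisfies
\[
\mathcal L=\sum_i\log\frac{p(\xi_i)}{p(\xi_i+h_i)}\le\sum_ih_i\rho(\xi_i)+\|h\|_2^2 .
\]
Moreover $\lambda\|h\|_2^2=s/\lambda\le2$. Using $(1-e^{-y})_+\le e^{\lambda y}/\lambda$ and $1/\lambda\le\eps$, the additive privacy error at level $\eps$ is
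\[
\E(1-e^{\eps-\mathcal L})_+\le\eps\exp\Big(2-2D+\sum_i\Psi(t_i)\Big).
\]
This is at most $\delta$ provided that $\sum_i\Psi(t_i)\le D-2$.

If $s\le D$, the sum is at most $(1/2+C\theta^2)D$, which suffices. If $s>D$, H\"older's inequality gives $\sum_it_i^4\ge s^3/\|t\|_1^2\ge c's$, where $c'>0$ depends only on $c_0$. Choose a small $\theta$ with $C\theta\le cc'/2$, and set $\kappa=cc'\theta/2$. Then, for large $n$,
\[
\sum_i\Psi(t_i)\le\Big(\frac12-\kappa\Big)s\le\frac{1-2\kappa}{1-\kappa}D\le D-2 .\qedhere
\]
\end{proof}

\section{Gaussian calibration}\label{app:calibration}
\begin{proof}[Proof of Lemma~\ref{lem:cal}]
Write $\mu=1/\sigma$, $d(\mu)=\delta_G(\eps,\sigma)$ and $x=\mu/2-\eps/\mu$. By \eqref{eq:profile}, $d'(\mu)=\varphi(x)$ and $d\le\mu\varphi(0)$. We claim that
\begin{equation}\label{eq:two}
d\le\min\{\mu\varphi(x),e^{-x^2/2}\}\ \text{ if }x\le0,\qquad 1-d\le e^{-x^2/2}\ \text{ if }x\ge0 .
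\end{equation}
For $x\le0$, the first integrand in \eqref{eq:profile} is increasing on $(0,\mu]$, and $d\le\Phi(x)$. For $x\ge0$, put $x'=\mu/2+\eps/\mu\ge x$. Then $e^\eps\varphi(x')=\varphi(x)$, and Mills' ratio is decreasing. So $1-d=\Phi(-x)+e^\eps\Phi(-x')\le2\Phi(-x)\le e^{-x^2/2}$.

In both cases $\mu d'(\mu)\ge d(1-d)$. Thus multiplying $\sigma$ by $K\ge1$ divides the odds $d/(1-d)$ by at least $K$. Let $\sigma$ be feasible for $v(\eps,\delta)$, and put $\sigma_1^2=2\E\sigma^2/c_0$. Markov's inequality gives $\delta_G(\eps,\sigma_1)\le\delta/(1-c_0/2)$, so the odds at $\sigma_1$ are at most $2\delta/c_0$. Hence $\delta_G(\eps,4\sigma_1/c_0)\le\delta/2$, and
\begin{equation}\label{eq:half}
\sigma_*(\eps,\delta/2)^2\le C\,v(\eps,\delta).
\end{equation}

(a) Clearly $v\le\sigma_*^2$, and $d\le\mu$ gives $\sigma_*\le1/\delta$. For $\eps>0$, choose $\mu$ with $x=-\sqrt{2D+1}$. Then $\mu\le\eps$ and $\mu^{-2}\le(x^2+2\eps)/\eps^2$. By \eqref{eq:two}, $d\le\min\{\eps,1\}e^{-D}\le\delta$, which proves the other upper bound.

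For the lower bound, by \eqref{eq:half} it suffices to bound $\mu=1/\sigma_*(\eps,\delta)$. The first integrand in \eqref{eq:profile} exceeds $1/5$ on $[\eta,1]$. So if $\eta<1/6$, then $\mu\le6\eta$. If $\eta\ge1/6$, then \eqref{eq:two} gives $x\le\sqrt{2\log(1/c_0)}$, and so $\mu^2=O(1+\eps)=O(\eta^2/(1+\eps))$.

(b) Replace a feasible scale by $\sigma_*(\eps,\delta/2)$ with probability $2t$, and use \eqref{eq:half}.

(c) Fix $\theta\in(0,1/2)$ and let $y=\sqrt{2(1-\theta)D}$, so that $y^2\ge\eps$. For $s\in[\eps/y,(1+\theta)\eps/y]$ we have $|\eps/s-s/2|\le y$. Hence every $\sigma\le y/((1+\theta)\eps)$ satisfies $\delta_G(\eps,\sigma)\ge\theta\eps\varphi(y)/y$. Since $\delta\le\eps e^{-D}=o(\eps\varphi(y)/y)$, a feasible scale is this small with probability $o(1)$. Let $\theta\to0$.

(d) Let $g(t)=\delta_G(\eps,\sqrt t)$. Then $g'<0$ and $(\log|g'|)'=(1-12t-4\eps^2t^2)/(8t^2)$. So $g$ is concave up to some point and convex afterwards. Since $\delta_G(\eps,1/2)\ge\delta_G(1,1/2)>1/2$, we have $\sigma_*>1/2$. The tangent to $g$ at $\sigma_*^2$ therefore has value at most $\delta+\varphi(0)/(2\sigma_*)<1=g(0)$ at $t=0$. This forces $\sigma_*^2$ to lie in the convex part. The tangent lies below $g$ on the convex part and at both ends of the concave part, hence everywhere. For feasible $\sigma$ we get $\delta\ge\E g(\sigma^2)\ge\delta+g'(\sigma_*^2)(\E\sigma^2-\sigma_*^2)$, so $\E\sigma^2\ge\sigma_*^2$.
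\end{proof}

\end{document}
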